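# Sigma Models, Constant Mean Curvature Surfaces and Jörgens' Theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gürses showed that minimal surfaces and the Monge–Ampère equation give solutions of a sigma model whose field is its own background metric, and so share its Lax pair. We determine all elliptic equations $F(D^2u)=0$ and $G^{\alpha\beta}(Dh)h_{\alpha\beta}=0$ in the plane with this property. Those of the first kind are the spacelike surfaces of constant mean curvature in the Minkowski space of symmetric matrices, and they account for every solution of the sigma model. Jörgens' theorem holds for all entire surfaces of positive constant mean curvature, with exactly two exceptions up to equivalence. This rests on a result for arbitrary elliptic Hessian equations in the plane: an entire solution whose second derivatives are bounded below in four directions is a quadratic polynomial. Three directions do not suffice.

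**1.** In [1] Gürses considered the sigma model

$$\partial_\alpha\big(g^{\alpha\beta}\,g^{-1}\partial_\beta g\big)=0. \tag{1}$$

Here $g(x^1,x^2)$ is a positive definite symmetric $2\times2$ matrix with $\det g=1$, and $g^{\alpha\beta}$ are the entries of $g^{-1}$. Such matrices form a hyperbolic plane $\mathbb H$, and (1) says that $g$ is a harmonic map into $\mathbb H$ with respect to the metric $g$ itself. For $k\ne0,\pm i$, equation (1) is the compatibility condition of

$$\epsilon^{\alpha\beta}\partial_\beta\Psi=\frac1{k^2+1}\big(k\,g^{\alpha\beta}-\epsilon^{\alpha\beta}\big)\,g^{-1}\partial_\beta g\;\Psi,\qquad \epsilon=\begin{pmatrix}0&1\\-1&0\end{pmatrix}. \tag{2}$$

The main result of [1] is that (1) is solved by the unimodular metric of a minimal graph, and by $g=D^2u$ when $\det D^2u=1$. Brunelli, Gürses and Zheltukhin [2] extended this to a two-parameter family of minimal surface equations and to the corresponding Monge–Ampère equations. It has been applied to Ricci flat metrics [3] and to the dressing of minimal surfaces [4].

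In both examples of [1], $g^{\alpha\beta}$ is the principal symbol of the linearized equation, normalized to determinant one. We say that a second order elliptic equation *has the Lax pair (2)* if the matrix $g$ defined in this way solves (1) for every local solution of the equation.

In Section 2 we find all Hessian equations, and all quasilinear equations with coefficients depending on the gradient, that have this Lax pair. We also show that every solution of (1) is obtained. Section 3 proves the four-direction theorem. Section 4 uses it to decide which of the new equations satisfy the theorem of Jörgens [5], that entire solutions are quadratic. All functions are smooth, and all domains and surfaces are connected.

**2.** Give the real symmetric $2\times2$ matrices the Lorentzian quadratic form $-\det M$. In the coordinates

$$w=\tfrac14(M_{11}-M_{22}-2iM_{12}),\qquad t=\tfrac14(M_{11}+M_{22})$$

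this form is $4(|w|^2-t^2)$. If $M=D^2u$ and $z=x^1+ix^2$, then $w=u_{zz}$ and $t=u_{z\bar z}$. For a unit vector $\xi\in\mathbb R^2=\mathbb C$ we have

$$M(\xi,\xi)=2\big(t+\operatorname{Re}(\xi^2w)\big). \tag{3}$$

A Hessian equation is a surface $S$ in this space, a point of view developed in [6]. The equation $D^2u\in S$ is elliptic exactly when $S$ is spacelike. Locally it then reads

$$u_{z\bar z}=\tau(u_{zz}),\qquad |\nabla\tau|<1. \tag{4}$$

Let $N:S\to\mathbb H$ be the unit normal and $H=\frac12\operatorname{tr}dN$ the mean curvature. The plane orthogonal to $g\in\mathbb H$ is

$$E_g=\{B:\operatorname{tr}(g^{-1}B)=0\}.$$

Hence the matrix attached to a solution $u$ in Section 1 is $g=N(D^2u)$.

Let $J=-\epsilon g$ be the complex structure of $g$. We need two algebraic facts.

(a) The map $B\mapsto BJ=\epsilon g^{-1}B$ rotates $E_g$ through a right angle. Every nonzero $B\in E_g$ is invertible.

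(b) A linear map $C:\mathbb R^2\to E_g$ is *complex linear*, meaning $C(J\xi)=C(\xi)J$, if and only if $C(\partial_\gamma)_{\alpha\beta}$ is symmetric in all three indices. Such a map is zero or invertible.

Both statements are covariant under $SL(2,\mathbb R)$, so it suffices to take $g=I$. There they follow from

$$B=\begin{pmatrix}p&q\\q&-p\end{pmatrix},\qquad BJ=\epsilon B=\begin{pmatrix}q&-p\\-p&-q\end{pmatrix}.$$

In particular, if $M=D^2u$ takes values in $S$, then $dM$ is complex linear for $g=N(M)$.

The hodograph transformation leads to a linear system for maps $Z:S\to\mathbb R^2$,

$$dM\wedge dZ=0, \tag{5}$$

where $M$ is the position on $S$ and the matrix acts on the vector. Suppose a solution $Z$ is a diffeomorphism onto a simply connected domain. Then $M\,dZ=dp$ for some $p$, and $p\cdot dZ$ is closed because $M$ is symmetric. So $Z^{-1}=D^2u$ for a function $u$, which solves the Hessian equation.

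Evaluating (5) on the pair $(B,BJ)$ and using (a), we find that it is equivalent to

$$dZ(BJ)=J\,dZ(B)\qquad\text{for all }B\in T_MS=E_{N(M)}. \tag{6}$$

On the graph $t=\tau(w)$, system (5) becomes $dw\wedge dZ+d\tau\wedge d\bar Z=0$. With $s=\tau_w$, so that $|s|<\frac12$, this is

$$Z_{\bar w}=\mu Z_w+\nu\overline{Z_w},\qquad |\mu|+|\nu|<1, \tag{7}$$

where $\mu=-\bar s^2/(1-|s|^2)$ and $\nu=-s/(1-|s|^2)$.

We use the following standard properties of systems of the form (7) with arbitrary smooth coefficients [7, 8].

(c) Solutions in $W^{1,2}_{\rm loc}$ are smooth, and uniformly bounded families of solutions are precompact in $C^\infty_{\rm loc}$. Near any point there is a solution with invertible differential.

(d) A nonconstant solution is open and discrete, and its differential vanishes only at isolated points. At those points the local degree is at least two. Elsewhere the Jacobian is positive.

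To see the statement about the degree, recall that a nonconstant quasiregular map cannot be constant to infinite order at a point. Its leading Taylor polynomial solves the system with frozen coefficients, so it is a complex monomial after linear changes of variables.

The link with (1) is the following identity. For any map $g$ into $\mathbb H$, put $A=g^{-1}dg$ and let

$$C=\tfrac12\big(dg-(dg\circ J)J\big)=\tfrac12\big(dg-\epsilon\,(A\circ J)\big) \tag{8}$$

be the complex linear part of $dg$. Since $\epsilon g\epsilon^{T}=g^{-1}$, we have $\epsilon^{\alpha\gamma}J^\beta{}_\gamma=-g^{\alpha\beta}$. Therefore

$$dC=\tfrac12\,\epsilon\;\partial_\alpha\big(g^{\alpha\beta}g^{-1}\partial_\beta g\big)\,dx^1\wedge dx^2. \tag{9}$$

Thus the sigma model says that $C$ is closed.

**Proposition 1:** *An elliptic Hessian equation $D^2u\in S$ has the Lax pair (2) if and only if $S$ has constant mean curvature.*

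*Proof.* Let $u$ be a solution, $M=D^2u$ and $g=N(M)$. The shape operator $dN$ is the sum of $H\cdot\mathrm{id}$ and a trace-free symmetric operator. The latter anticommutes with the rotation in (a). Since $dg=dN\circ dM$ and $dM$ is complex linear,

$$C=H(M)\,dM,\qquad dC=d\big(H(M)\big)\wedge dM. \tag{10}$$

If $H$ is constant, (9) gives (1).

Conversely, by (5) and (c), each point of $S$ is the Hessian of a local solution at a point where $dM$ has rank two. There $dC=0$ forces $dH=0$. ∎

The hyperboloid $S=\mathbb H$ has $N(M)=M$ and $H=1$. This is the Monge–Ampère case of [1]. The hyperbolic cylinder has $H=\frac12$ and gives

$$u_{11}u_{22}=1,\quad u_{11}>0,\qquad g=\operatorname{diag}(u_{11},u_{22}), \tag{11}$$

an equation whose regularity theory is due to Mooney and Savin [9]. Only totally umbilic surfaces give equations of Monge–Ampère type [10, Proposition 7]. By contrast, the complete surfaces with $H=1$ depend on an arbitrary holomorphic quadratic differential [11, 12].

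For all these equations the potential $Q$ of [1], defined by $g^{\alpha\beta}g^{-1}\partial_\beta g=\epsilon^{\alpha\beta}\partial_\beta Q$, is a local function. Indeed $dQ=-A\circ J$, so (8) and (10) give $\epsilon Q=2H\,D^2u-g$ up to a constant.

The correspondence can be reversed.

**Proposition 2:** *Let $g$ be any nonconstant solution of (1). Near each point outside a discrete set, $g=N(D^2u)$, where $D^2u$ is a diffeomorphism onto a spacelike surface of constant mean curvature. One can take $H=1$ if $C\not\equiv0$, and $H=0$ if $C\equiv0$.*

*Proof.* For a harmonic map between surfaces, the complex linear and antilinear parts of the differential each vanish identically or only at isolated points [13].

Suppose $C\not\equiv0$, and work near a point where $C\ne0$. By (9), $C=dM$ for some $M$. By (b), $M=D^2u$ and $M$ is an immersion with tangent plane $E_g$. Its image is spacelike with normal $g$, and (10) shows that $H=1$.

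Suppose $C\equiv0$. Then $dg$ is antilinear, and is invertible outside a discrete set. Let $x_0$ be a point where it is invertible. Take a surface with $H=0$ near a point that is not umbilic, and move it by $SL(2,\mathbb R)$ so that its normal there is $g(x_0)$. Its map $N$ is a local diffeomorphism with antilinear differential. Hence $M=N^{-1}\circ g$ has complex linear differential, and $M=D^2u$ by (b). ∎

The minimal surface side of [1] has a similar completion.

**Proposition 3:** *Let $G$ map a domain of the $p$-plane into $\mathbb H$. The equation $\operatorname{tr}\big(G(Dh)D^2h\big)=0$ has the Lax pair (2) if and only if the matrix $G$ itself solves (1) in the variables $p$.*

*Proof.* Here $g=G(Dh)^{-1}$. Put $B=D^2h$. Since $GB$ is trace-free, $(GB)^2=-(\det B)I$, and so $BGB=-(\det B)\,g$. Wherever $B\neq0$, the map $Dh$ is therefore a conformal local diffeomorphism from the metric with matrix $g$ to the metric with matrix $G$.

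Harmonicity is conformally invariant in two dimensions, and matrix inversion is an isometry of $\mathbb H$. So $g$ solves (1) on $\{B\ne0\}$ exactly when $G$ does on the image of this set. In the interior of $\{B=0\}$, $g$ is locally constant. Sufficiency follows by continuity.

For necessity, note that the Legendre transform $h^*$ satisfies the linear elliptic equation $\operatorname{tr}(G(p)^{-1}D^2h^*)=0$. This has a local solution with nonzero, hence invertible, Hessian at any given $p$. So every $p$ lies in one of the images above. ∎

The minimal surface equation is the case $G=\big((1+|p|^2)I-pp^T\big)/\sqrt{1+|p|^2}$. Another solution of (1) is $G_{11}=G_{22}=\sqrt{1+p_1^2}$, $G_{12}=p_1$. It gives a Lax pair for $\sqrt{1+h_1^2}\,\Delta h+2h_1h_{12}=0$.

**3.** We turn to solutions defined on the whole plane. Call $S$ *entire* if it is the graph of a function $\tau:\mathbb C\to\mathbb R$ with $|\nabla\tau|<1$ everywhere. Equivalently, $S$ is spacelike and meets each timelike line exactly once. This class is preserved by the transformations

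$$M\mapsto L^TML+M_0,\qquad L\in GL(2,\mathbb R), \tag{12}$$

which correspond to a linear change of variables and the addition of a quadratic polynomial to $u$. They take a solution $Z$ of (5) to $L^{-1}Z$.

In this section $S$ is any entire surface. We assume nothing about its mean curvature or convexity, and $|\nabla \tau|$ may approach $1$ at any rate. The first step is to construct bounded solutions of (5).

**Proposition 4:** *Let $S$ be entire, and let $T$ be an open triangle with sides parallel to $\xi_1,\xi_2,\xi_3$. If each $M(\xi_j,\xi_j)$ is bounded below on $S$, then (5) has a solution on all of $S$ whose image has closure $\overline T$.*

*Proof.* By (12) we may assume that $\xi_j=e^{2\pi ij/3}$, so that $T$ is equilateral. By (3), after adding a multiple of $I$, we may also assume that

$$\tau(w)+\operatorname{Re}(\xi_j^2w)\ge2,\qquad j=1,2,3.$$

Since $\max_j\big(-\operatorname{Re}(\xi_j^2w)\big)\ge|w|/2$, the function $\tau$ is positive and proper.

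*Truncation.* For an integer $n>\tau(0)$, choose a smooth $\chi_n$ with $0\le\chi_n'\le1$, equal to the identity on $(-\infty,n]$ and to a constant $\kappa_n$ on $[n+1,\infty)$. Put $\tau_n=\chi_n\circ\tau$, so that $\sup|\nabla\tau_n|<1$. Consider the triangle

$$\Delta_n=\{w:\ \kappa_n+\operatorname{Re}(\xi_j^2w)>0,\ j=1,2,3\}.$$

On the compact set $K=\{\tau\le n+1\}$ we have $\kappa_n\ge\tau_n\ge\tau-1$, so $K\subset\Delta_n$. Outside $K$ we have $\tau_n=\kappa_n$. Thus

$$\tau_n+\operatorname{Re}(\xi_j^2w)\ge0\ \text{ on }\overline{\Delta_n},\quad\text{with equality on the $j$th side.} \tag{13}$$

The outward normals of $\Delta_n$ are $-\bar\xi_j^{\,2}=-\xi_j$. Those of $T$ are $\pm i\xi_j$, with a common sign. The sides of the two triangles therefore occur in the same cyclic order.

*A mapping problem.* Let $\mu,\nu$ be the coefficients of (7) for $\tau_n$. They are supported in $K$. We claim that this system has a solution $Z_n$ which is a homeomorphism $\overline{\Delta_n}\to\overline T$ and takes the $j$th side to the side parallel to $\xi_j$. This is the Riemann mapping theorem for linear elliptic systems [7, 8]. We recall the argument in order to cover this normalization.

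For $\theta$ in the closed unit ball of $C(K,\mathbb C)$, let $f=w+O(1/w)$ be the principal solution of

$$f_{\bar w}=\mu f_w+\nu\theta\,\overline{f_w}.$$

It is a quasiconformal homeomorphism of $\mathbb C$. In the uniform topology it depends continuously on $\theta$ and stays in a compact family of homeomorphisms [8]. Let $\Phi:f(\Delta_n)\to T$ be the conformal map with the required correspondence of vertices. By Radó's convergence theorem for Jordan domains [14, Theorem 2.11], $\Phi'\circ f|_K$ depends continuously on $f$. Hence

$$\theta\mapsto\big(\overline{\Phi'}/\Phi'\big)\circ f\,\big|_K$$

is a continuous compact map of the unit ball into itself. At a Schauder fixed point, $Z_n=\Phi\circ f$ solves (7). By (c) and (d) it is a diffeomorphism in the interior.

*An estimate independent of $n$.* By the hodograph transformation there is a function $v=v_n$ on $T$ with

$$v_{zz}=Z_n^{-1},\qquad v_{z\bar z}=\tau_n(v_{zz}).$$

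Its Hessian extends continuously to $\overline T$. By (3) and (13), $v$ is convex in each direction $\xi_j$ and affine on each side of $T$. Subtract the affine function that agrees with $v$ at the three vertices. Then $v=0$ on $\partial T$ and $v\le0$ in $T$.

Choose $R$ with $T\subset\{|z|<R\}$. The polynomial $\tau(0)(|z|^2-R^2)$ solves the same uniformly elliptic equation as $v$ and is nonpositive on $\partial T$. The comparison principle gives

$$-\tau(0)R^2\le v\le0.$$

Let $D$ be a closed disc in $T$, and let $\beta\in C_c^\infty(T)$ be nonnegative and equal to $1$ on $D$. By (13), $\tau_n\ge|w|/2$ on $\Delta_n$. Therefore

$$\int_D|Z_n^{-1}|\le2\int_T\beta\,v_{z\bar z}=2\int_Tv\,\beta_{z\bar z}\le c_D,$$

with $c_D$ independent of $n$. So there is a bounded sequence $w_n$ with $Z_n(w_n)\in D$.

*Passage to the limit.* On each compact set $\tau_n=\tau$ for large $n$. By (c), a subsequence of $Z_n$ converges locally smoothly to a solution $Z:\mathbb C\to\overline T$ of (5). A limit point of the corresponding $w_n$ is mapped into $D$. As $D$ was arbitrary, the image of $Z$ is dense in $\overline T$. ∎

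A fourth direction provides a second triangle, and two triangles force rigidity.

**Proposition 5:** *Let $S$ be an entire surface, and let $u:\mathbb R^2\to\mathbb R$ satisfy $D^2u\in S$. If $u_{\xi\xi}$ is bounded below for four pairwise nonparallel unit vectors $\xi=\xi_1,\dots,\xi_4$, then $u$ is a polynomial of degree at most two. In particular this holds for every convex or semiconvex entire solution.*

*Proof.* We first arrange that the four bounds hold on all of $S$. By (3) there is a constant $c$ such that $\tau+\operatorname{Re}(\xi_j^2w)\ge-c$ on the range of $u_{zz}$. Put

$$\sigma(w)=\log\Big(\tfrac14\sum_{j=1}^4e^{-\operatorname{Re}(\xi_j^2w)}\Big)-c.$$

Then $\sigma\le\tau$ on that range. Also $|\nabla\sigma|<1$, because $\nabla\sigma$ is a convex combination of distinct unit vectors with positive weights.

Choose a smooth $\rho$ with $0\le\rho'\le1$, with $\rho(s)=0$ for $s\le0$, and with $\rho(s)\ge s-1$. Set $\tilde\tau=\tau+\rho(\sigma-\tau)$. Its gradient is a convex combination of $\nabla\tau$ and $\nabla\sigma$, so its graph is an entire surface. This surface contains the range of $D^2u$. Since $\tilde\tau\ge\sigma-1$, each $M(\xi_j,\xi_j)$ is bounded below on it. We replace $S$ by this surface.

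Write $M(x)=D^2u(x)$, and let $J(x)$ be the complex structure of $N(M(x))$. For any bounded solution $Z$ of (5) on $S$, consider

$$P(x)=x-Z(M(x)).$$

By (b) and (6), $dP$ commutes with $J(x)$. The matrices commuting with $J(x)$ form a real plane whose nonzero elements have positive determinant. Hence $P$ solves a system of the form (7) with smooth coefficients.

The map $P$ differs from the identity by a bounded map, so it is proper and has degree one. By (d), each fibre is finite, and its points have positive local degrees with sum one. It follows, again by (d), that $dP$ never vanishes. In other words,

$$dZ\circ dM\ne I\quad\text{at every point, for every bounded solution }Z\text{ of (5)}. \tag{14}$$

Let $Z_1$ and $Z_2$ be the solutions given by Proposition 4 for a triangle $T_1$ with directions $\xi_1,\xi_2,\xi_3$ and a triangle $T_2$ with directions $\xi_1,\xi_2,\xi_4$. Suppose $M$ is not constant. Then it maps some disc diffeomorphically onto an open set $U\subset S$. After shrinking the disc, we may assume that $dZ_2$ is invertible on $U$.

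If $dZ_1$ and $dZ_2$ were linearly independent over $\mathbb R$ at a point of $U$, then $dZ_1\circ dM$ and $dZ_2\circ dM$ would span the plane of matrices commuting with $J$. This plane contains $I$, so some real combination of $Z_1$ and $Z_2$ would violate (14).

Hence $dZ_1=\lambda\,dZ_2$ on $U$ for a smooth real function $\lambda$. Differentiating gives $d\lambda\wedge dZ_2=0$, so $\lambda$ is constant. The solution $Z_1-\lambda Z_2$ is constant on $U$, and by (d) it is constant on $S$. Taking closures of images, we find that $\overline{T_1}$ is a translate of $\lambda\overline{T_2}$. This is impossible, since $T_1$ has a side parallel to $\xi_3$ and $T_2$ does not. ∎

For $S=\mathbb H$ this is Jörgens' theorem, which in turn gives Bernstein's theorem on minimal graphs. For a general planar equation, the classical result deduced from Nirenberg's estimate [15] assumes that the whole Hessian is bounded. Rigidity under a lower bound on the Hessian is known, in all dimensions, for particular equations such as the special Lagrangian, quadratic Hessian and $k$-Hessian equations [16, 17, 18]. For (11), Mooney and Savin [9] proved rigidity under quadratic growth. Proposition 5 needs no growth condition and no structure beyond ellipticity.

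**4.** We return to the equations with the Lax pair (2). Mooney and Savin [9] found that (11) has the nonquadratic entire solution $f(x^1)f(x^2)$, where $ff''=1$, $f(0)=1$ and $f'(0)=0$. We now show that a second equation in the family has such a solution.

We use the following theorem of Wan and Au [12]. For each entire function $q\not\equiv0$, the equation $\Delta\omega=e^{2\omega}-|q|^2e^{-2\omega}$ has exactly one solution on $\mathbb C$ for which $e^{2\omega}|d\zeta|^2$ is complete and $e^{2\omega}\ge|q|$.

Take $q=4\zeta$ and put

$$\varphi=\omega-\log2,\qquad a=e^{\varphi},\qquad b=\zeta e^{-\varphi}.$$

By uniqueness $\varphi$ depends only on $r=|\zeta|$. It satisfies

$$\varphi_{\zeta\bar\zeta}=a^2-|b|^2\ge0. \tag{15}$$

This is the compatibility condition of the following system for $e:\mathbb C\to\mathbb C^2$:

$$e_\zeta=-\tfrac12\varphi_\zeta\,e+a\,\bar e,\qquad e_{\bar\zeta}=\tfrac12\varphi_{\bar\zeta}\,e+\bar b\,\bar e,\qquad e(0)=\tfrac1{\sqrt2}\begin{pmatrix}1\\-i\end{pmatrix}. \tag{16}$$

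The system preserves $\det(e,\bar e)=i$. Put $m=\epsilon e$, so that $m^Te=0$, and put

$$\psi=\exp\Big(-\tfrac12\varphi+2\int_0^r|b|\,dr\Big).$$

Then $(\log\psi+\frac12\varphi)_{\bar\zeta}=b$, and (16) gives

$$(a\,\bar m\bar m^T)_{\bar\zeta}=a^2(m\bar m^T+\bar mm^T),\qquad(\psi e)_{\bar\zeta}=\psi\,(b\,e+\bar b\,\bar e).$$

Both right sides are real. Hence there are a real symmetric matrix $M(\zeta)$ and a real vector $X(\zeta)$ with

$$dM=2a\big(\bar m\bar m^T\,d\zeta+mm^T\,d\bar\zeta\big),\qquad dX=\psi\,(e\,d\zeta+\bar e\,d\bar\zeta). \tag{17}$$

**Proposition 6:** *The map $M$ parametrizes an entire surface $S_*$ with $H=1$ and exactly one umbilic point. The map $X$ is a diffeomorphism of $\mathbb C$ onto $\mathbb R^2$, and $M\circ X^{-1}$ is the Hessian of a nonquadratic entire solution of $D^2u\in S_*$.*

*Proof.* From (17) and $\det(m,\bar m)=i$ we get $-\det dM=4a^2|d\zeta|^2$. So $M$ is a complete spacelike immersion. Its projection to the $w$-plane, with the metric $4|dw|^2$, does not decrease lengths. That projection is therefore a covering, hence a diffeomorphism, and the image $S_*$ is entire.

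The matrix $N=m\bar m^T+\bar mm^T$ lies in $\mathbb H$, with inverse $e\bar e^T+\bar ee^T$. It is normal to $S_*$ because $m^Te=0$. By (16),

$$N_\zeta=M_\zeta+\frac ba\,M_{\bar\zeta}.$$

Thus $H=1$, and the only umbilic is $\zeta=0$. The relation $m^Te=0$ also gives $dM\wedge dX=0$. By the hodograph transformation, it remains only to show that $X$ is a diffeomorphism onto $\mathbb R^2$.

The Jacobian matrix of $X$ has determinant $2\psi^2$ and Hilbert–Schmidt norm $2\psi|e|$. Its smaller singular value is therefore at least $\psi/|e|$. Along a ray from the origin the terms of (16) containing derivatives of $\varphi$ cancel, so $|e|\le\exp\int_0^r(a+|b|)\,dr$. It follows that

$$|dX|\ge\exp\Big(-\tfrac12\varphi-\int_0^r(a-|b|)\,dr\Big)\,|d\zeta|. \tag{18}$$

To estimate the right side, put $\eta=\log(a/|b|)=2\varphi-\log r\ge0$. By (15),

$$(r\eta')'=8r(a^2-|b|^2)=16r^2\sinh\eta.$$

We claim that $\eta'\le0$. Otherwise, in the variable $s=\log r$, there is an $s_0$ with $\eta_s(s_0)>0$, and $\eta_{ss}\ge c\sinh\eta$ for $s\ge s_0$ with some $c>0$. Then

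$$\eta_s^2\ge\eta_s(s_0)^2+2c\big(\cosh\eta-\cosh\eta(s_0)\big),$$

so $\eta$ becomes infinite at a finite value of $s$. This proves the claim.

Since $r\eta'\to-1$ as $r\to0$, the claim gives $8\int_0^\infty r(a^2-|b|^2)\,dr\le1$. As $a+|b|\ge2\sqrt r$, the integral in (18) is bounded. The claim also gives $2\varphi\le\log r+\eta(1)$ for $r\ge1$. Hence

$$|dX|\ge c'(1+r)^{-1/4}|d\zeta|$$

for some $c'>0$. The Euclidean metric pulls back under $X$ to a complete metric. So $X$ is a covering of $\mathbb R^2$, and therefore a diffeomorphism. ∎

To show that there are no further examples we use the classification of Bonsante, Seppi and Smillie [19]. Attach to an entire surface its null support function

$$\ell_S(\xi)=-\inf_{M\in S}M(\xi,\xi)\in\mathbb R\cup\{+\infty\},$$

defined on the circle of unit vectors modulo sign. Their theorem states that, for fixed $H>0$, the map $S\mapsto\ell_S$ is a bijection from the entire surfaces of constant mean curvature $H$ onto the lower semicontinuous functions that are finite at two or more points.

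**Proposition 7:** *Let $S$ be an entire surface of constant mean curvature $H>0$. The equation $D^2u\in S$ has a nonquadratic solution on $\mathbb R^2$ if and only if $S$ is equivalent under (12) to the cylinder (11) or to $S_*$. Moreover, Proposition 5 is false with three directions in place of four.*

*Proof.* If $\ell_S$ is finite at four or more points, every entire solution is quadratic by Proposition 5.

Otherwise $\ell_S$ is finite at exactly two or exactly three points. A dilation makes $H=1$. A matrix $L$ with $|\det L|=1$ preserves $H$ and can move these points to any prescribed distinct positions. A translation $M_0$ then makes the finite values zero, because a quadratic form can be prescribed freely in three directions. By [19], each of the two cases is a single equivalence class.

The cylinder belongs to the first class, since $M_{12}$ is unrestricted on it. It has the entire solution of Mooney and Savin.

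By Propositions 5 and 6, $S_*$ belongs to one of the two classes. It has an umbilic and the cylinder has none, so it belongs to the second. The solution of Proposition 6 therefore has its second derivatives bounded below in three directions, and it is not quadratic. ∎

The case $H<0$ reduces to this one by $u\mapsto-u$. An entire surface with $H=0$ is a plane by Calabi's theorem [20], and its equation is linear. Propositions 1 and 7 thus settle Jörgens' problem for every entire elliptic Hessian equation with the Lax pair (2). We have not classified the entire solutions of the two exceptional equations, a problem posed for (11) in [9].

Several of the ideas used above have earlier sources. The harmonicity of the Gauss map at constant mean curvature is the theorem of Ruh and Vilms [21]. The recovery of a spacelike surface from its Gauss map, which underlies the integration of $C$ in Proposition 2, is due to Akutagawa and Nishikawa [22]. What is added here is that for (1) this surface is traced out by the Hessian of a single function. The surface $S_*$ is known from [12], and its Gauss image is an ideal triangle [23]; the new part of Proposition 6 is the entire solution. The use of solutions over polygons as comparison objects is modelled on the use of Scherk's surface by Finn and Osserman [24]. The limiting construction in Proposition 4 is akin to that of Hengartner and Schober [25] for harmonic mappings.
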